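\documentclass[11pt]{article}
\usepackage{amssymb, amsfonts, amsthm, amsmath}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\def\ccc{\mathbb{C}}
\def\zz{\mathbb{Z}}
\def\rr{\mathbb{R}}
\def\pp{\mathbb{P}}
\def\ff{\mathbb{F}}
\def\clo{\mathcal{O}}
\def\clu{\mathcal{U}}
\def\cll{\mathcal{L}}
\def\ud{\mathrm{d}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\Lef}{Lef}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Non-K\"ahler soft Calabi-Yau manifolds and Donaldson's problem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A soft Calabi-Yau structure, in the sense of Kontsevich and Haiden, is a symplectic form together with a closed primitive complex form of middle degree that vanishes on no Lagrangian subspace. In real dimension four, Donaldson's conjecture says that a closed manifold with such a structure is Calabi-Yau. We show that this fails in every even dimension at least $14$, even for structures that are pointwise arbitrarily close to type $(n,0)$. Our examples are not homeomorphic to any K\"ahler manifold with vanishing first Chern class.
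\end{abstract}

\section{Introduction}

The holomorphic volume form of a Calabi-Yau manifold is closed and primitive, and it restricts to a nonzero form on every Lagrangian subspace. Kontsevich suggested keeping only these properties and discarding the complex structure. The resulting ``soft'' Calabi-Yau geometry was set up by Haiden \cite{Hai}, and it is part of the approach of Haiden-Katzarkov-Kontsevich-Pandit \cite[Section 3.3.1]{HKKP} to stability conditions on Fukaya categories. Since the nonvanishing condition is open, a Calabi-Yau manifold has an infinite dimensional space of soft structures. A basic question is whether any new closed manifolds are obtained in this way.

In real dimension four a soft Calabi-Yau structure is a hypersymplectic triple, and the question is Donaldson's \cite{Don}. His conjecture that such triples deform to hyperk\"ahler ones is proved in the recent preprint \cite{OAI}, so that only the 4-torus and the K3 surface occur. Many closed non-K\"ahler symplectic manifolds with $c_1=0$ are known, see for example \cite{Thu, FP}. To our knowledge none of them is known to carry a soft Calabi-Yau structure, and the question has not been answered in any dimension above four.

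In this paper, we show that new manifolds do occur. For every $n\geq 7$ we construct a closed soft Calabi-Yau manifold of real dimension $2n$ which is not homeomorphic to any compact K\"ahler manifold with vanishing real first Chern class (Theorem \ref{main}). In particular, its symplectic form cannot be deformed to a K\"ahler form. Moreover, the $n$-form can be taken pointwise as close as we like to a form of type $(n,0)$, so no pinching assumption restores the four dimensional picture. We also find a soft Calabi-Yau structure on a simply connected 12-manifold with a finite group of symmetries that preserves no Calabi-Yau structure (Corollary \ref{flow}). This rules out any natural flow taking all soft structures on that manifold to genuine ones. The cases $3\leq n\leq 6$ remain open, as does the existence of simply connected examples in Theorem \ref{main}.

The construction starts from a degenerate Calabi-Yau variety. Ordinary double points can always be smoothed symplectically, as in Smith-Thomas-Yau \cite{STY}. Their complex smoothing is subject to homological obstructions in odd dimensions, found by Friedman \cite{Fri} and Rollenske-Thomas \cite{RT}. These obstructions are absent in even dimensions, where complex smoothability is poorly understood \cite{RT, FL}. We prove that in even dimensions at least four a soft smoothing always exists. We then exhibit a finite group action for which the soft smoothing can be made invariant, while every invariant complex model is singular.

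Section 2 contains the definitions and an extension lemma for closed primitive forms. In Section 3, we use it to smooth nodal Calabi-Yau varieties. Section 4 is devoted to automorphisms of order $13$ of double covers of $\pp^6$, and shows how much of their linear data can be read from cohomology. Finally in Section 5, we construct the examples.

\section{Soft Calabi-Yau structures}

In this section, we recall the definition from \cite{Hai} and explain how closed primitive forms can be patched together.\\

Let $(V,\omega)$ be a real symplectic vector space of dimension $2n$. A complex valued $n$-form $\Omega$ on $V$ is \emph{primitive} if $\omega\wedge\Omega=0$. Let $\clu(V)$ be the set of primitive $n$-forms whose restriction to every Lagrangian subspace is nonzero. By \cite[Section 2]{Hai}, it is an open set of primitive forms with two connected components. We denote by $\clu^+(V)$ the one containing the nonzero $(n,0)$-forms of compatible complex structures.

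\begin{dfn}
A \emph{soft Calabi-Yau structure} on a $2n$-manifold $M$ is a pair $(\omega,\Omega)$, where $\omega$ is a symplectic form and $\Omega$ is a closed complex $n$-form with $\Omega_p\in\clu^+(T_pM)$ for all $p\in M$.
\end{dfn}

A \emph{Calabi-Yau structure} is the special case where $\omega$ is a K\"ahler form and $\Omega$ is a holomorphic volume form. The following notion measures the pointwise distance from this case.

\begin{dfn}
Let $\varepsilon>0$. A closed primitive $n$-form $\Omega$ on $(M,\omega)$ is called \emph{$\varepsilon$-pinched} if there is a compatible almost complex structure $J$ such that
\[|\Omega-\Omega^{n,0}|<\varepsilon|\Omega^{n,0}|\]
everywhere. Here the type is taken with respect to $J$ and the norm with respect to $\omega(\cdot,J\cdot)$.
\end{dfn}

\begin{lemma}\label{pinch}
If $\Omega$ is $\varepsilon$-pinched with $\varepsilon\leq2^{-n/2}$, then $(\omega,\Omega)$ is a soft Calabi-Yau structure and $c_1(M,\omega)=0$.
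\end{lemma}
\begin{proof}
The unitary group acts transitively on Lagrangian subspaces, so $|\Omega^{n,0}(\xi)|=2^{-n/2}|\Omega^{n,0}|$ for every unit Lagrangian $n$-vector $\xi$. This is larger than $|(\Omega-\Omega^{n,0})(\xi)|$. Therefore the segment from $\Omega^{n,0}$ to $\Omega$ lies in $\clu$, and hence in $\clu^+$. Finally $\Omega^{n,0}$ trivializes the canonical bundle of $J$.
\end{proof}

On a symplectic manifold of dimension $2m$, the map $L_\omega=\omega\wedge\cdot$ is an isomorphism from $(m-1)$-forms to $(m+1)$-forms. For any $m$-form $\kappa$ we set
\[D_\omega\kappa=\ud L_\omega^{-1}\ud\kappa.\]
Second order operators of this kind are due to Rumin \cite{Rum} in contact geometry, see Tseng-Yau \cite{TY} for the symplectic case. The form $D_\omega\kappa$ is closed, and it is primitive because $\omega\wedge D_\omega\kappa=\ud\ud\kappa=0$.

\begin{lemma}\label{extend}
Let $\Sigma$ be a rational homology sphere of dimension $2m-1$ with $m\geq3$, and let $N=\Sigma\times[1,4]$. Suppose that for $t$ near $0$ we are given
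\begin{enumerate}
\item a smooth family of symplectic forms $\omega_t$ on $N$, with $\omega_t=\omega_0$ on $\Sigma\times[3,4]$,
\item a closed $\omega_0$-primitive $m$-form $\Omega_0$ on $N$,
\item a smooth family of closed $\omega_t$-primitive $m$-forms $\Theta_t$ on $\Sigma\times[1,2]$, with $\Theta_0=\Omega_0$ there.
\end{enumerate}
Then $\Omega_0$ belongs to a smooth family of closed $\omega_t$-primitive $m$-forms $\Omega_t$ on $N$ such that $\Omega_t=\Theta_t$ near $\Sigma\times\{1\}$ and $\Omega_t=\Omega_0$ on $\Sigma\times[3,4]$.
\end{lemma}
\begin{proof}
Fix a metric on $\Sigma$ with Green operator $\mathcal G$, and let $r$ be the coordinate on the interval. For a closed form $\eta$ of degree $m$ or $m+1$, defined on $N$ or on $\Sigma\times[1,2]$, put
\[P\eta=\mathrm{pr}_\Sigma^*\,\ud^*\mathcal G\left(\eta|_{\Sigma\times\{1\}}\right)+\int_1^r\iota_{\partial_r}\eta.\]
As $m+1<2m-1$, the manifold $\Sigma$ has no harmonic forms in these degrees, so $\ud P\eta=\eta$.

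The form $\omega_t\wedge P\Theta_t$ is closed since $\Theta_t$ is primitive. Hence $\kappa_t=P(\omega_t\wedge P\Theta_t)$ satisfies $D_{\omega_t}\kappa_t=\Theta_t$ on $\Sigma\times[1,2]$. In the same way $\kappa=P(\omega_0\wedge P\Omega_0)$ satisfies $D_{\omega_0}\kappa=\Omega_0$ on $N$, and $\kappa=\kappa_0$ on $\Sigma\times[1,2]$. Choose a function $\chi(r)$ equal to $1$ near $r=1$ and supported in $[1,2)$. Then
\[\Omega_t=D_{\omega_t}\big(\kappa+\chi\cdot(\kappa_t-\kappa_0)\big)\]
has the required properties.
\end{proof}

\section{Smoothing of nodal Calabi-Yau varieties}

In this section, we show that in even dimensions nodes can always be smoothed in the soft category.

\begin{dfn}
A \emph{nodal Calabi-Yau $m$-fold} is a triple $(X_0,\omega_0,\Omega_0)$ of the following kind. The compact complex space $X_0$ is smooth of dimension $m$ away from finitely many points, called nodes. Near a node it is the hypersurface
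\[Q(z):=z_0^2+\dots+z_m^2=0\]
in a ball $B\subset\ccc^{m+1}$. The pair $(\omega_0,\Omega_0)$ is a Calabi-Yau structure on the smooth locus, and near each node $\omega_0$ is the restriction of a K\"ahler form $\tilde\omega$ on $B$.
\end{dfn}

Assume $m\geq 2$. Near a node we have $\Omega_0=\phi\cdot\Res(\ud z_0\wedge\dots\wedge\ud z_m/Q)$. The function $\phi$ extends over the node by normality. It is nonzero there, for otherwise it would vanish along a divisor. After shrinking $B$ and rescaling the coordinates, we may assume that $B=\{|z|<5\}$, that $\phi$ is holomorphic and nowhere zero on $B$, and that the neighborhoods of different nodes are disjoint.

Fix a smooth function $\rho:[0,5)\to[0,1]$ which equals $1$ on $[0,2]$ and $0$ on $[3,5)$. For $0<t<1$, let $X_t$ be obtained from $X_0$ by replacing $\{Q=0\}$ in each ball with
\begin{equation}\label{surgery}
\{z\in B:Q(z)=t\rho(|z|)\}.
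\end{equation}
If a finite group $G$ acts on $(X_0,\omega_0,\Omega_0)$ and permutes the nodes freely, we make these choices at one node in each orbit and transport them by $G$. Then $G$ acts on $X_t$.

\begin{thm}\label{smoothing}
Let $(X_0,\omega_0,\Omega_0)$ be a nodal Calabi-Yau $m$-fold with $m\geq4$ even, and let $G$ be a finite group of automorphisms, possibly trivial, permuting the nodes freely. Given $\varepsilon>0$, for all small $t>0$ the closed manifold $X_t$ carries a $G$-invariant soft Calabi-Yau structure which is $\varepsilon$-pinched with respect to a $G$-invariant almost complex structure.
\end{thm}
\begin{proof}
We may assume $\varepsilon\leq 2^{-m/2}$, and it is enough to work in one ball. Let $\Sigma$ be the manifold of orthonormal pairs $(\xi,\xi')$ in $\rr^{m+1}$. It is the unit tangent bundle of $S^m$. Since $m$ is even, this bundle has Euler number $2$, and $\Sigma$ is a rational homology sphere by the Gysin sequence.

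The part of (\ref{surgery}) with $1\leq|z|\leq4$ is the image of the embedding
\[j_t:\Sigma\times[1,4]\to B,\qquad j_t(\xi,\xi',r)=\sqrt{\frac{r^2+t\rho(r)}{2}}\,\xi+\sqrt{-1}\sqrt{\frac{r^2-t\rho(r)}{2}}\,\xi'.\]
These embeddings depend smoothly on $t\in(-1,1)$, satisfy $|j_t|=r$, and are independent of $t$ for $r\geq3$. Hence $\omega_t=j_t^*\tilde\omega$ is symplectic for small $t$.

The part of (\ref{surgery}) with $|z|\leq2$ lies in the complex hypersurface $\{Q=t\}$, which is smooth for $t\neq0$. There $\tilde\omega$ is K\"ahler and we have the holomorphic volume form
\begin{equation}\label{residue}
\phi\cdot\Res\frac{\ud z_0\wedge\dots\wedge\ud z_m}{Q-t}.
\end{equation}
Its pullback $\Theta_t$ to $\Sigma\times[1,2]$ is closed, $\omega_t$-primitive and smooth in $t$, with $\Theta_0=j_0^*\Omega_0$. Lemma \ref{extend} gives forms on $\Sigma\times[1,4]$ which join (\ref{residue}) to $\Omega_0$. In this way we get a symplectic form $\omega$ and a closed primitive $m$-form $\Omega$ on $X_t$, equal to $\omega_0$ and $\Omega_0$ outside $\{|z|<3\}$.

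Give $X_t$ the metric induced by the K\"ahler metrics of $B$ and $X_0$, and let $J$ be the compatible almost complex structure obtained from it by polar decomposition. Outside the region $1\leq|z|\leq4$, this is the natural complex structure and $\Omega$ is a nowhere vanishing $(m,0)$-form. On that compact region, $j_t^*(\omega,J,\Omega)$ converges uniformly to the original Calabi-Yau structure as $t\to0$. Thus $\Omega$ is $\varepsilon$-pinched for small $t$, and Lemma \ref{pinch} applies. Transporting the construction by $G$ makes $\omega$, $\Omega$ and $J$ invariant.
\end{proof}

\begin{rmk}
For odd $m$ we have $H^m(\Sigma;\rr)\neq0$, and the forms $\Theta_t$ and $\Omega_0$ need not be cohomologous on $\Sigma$. This is the source of the conditions in \cite{Fri, RT}. For even $m$, Theorem \ref{smoothing} uses no global deformation of $X_0$ at all.
\end{rmk}

\section{Symmetries of double covers of $\pp^6$}

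In this section, we compute the Lefschetz number and the equivariant signature of an automorphism of order $13$. The use of equivariant signatures to recover the eigenvalues of a periodic map goes back to Atiyah-Bott \cite{AB}.\\

Let $\cll$ be the total space of $\clo(7)$ over $\pp^6$, namely the quotient of $(\ccc^7\setminus\{0\})\times\ccc$ by $(z,y)\sim(\lambda z,\lambda^7y)$. Let $H$ be the pullback of the hyperplane class. A homogeneous polynomial $f$ of degree $14$ defines the double cover
\[Y_f=\{y^2=f(z)\}\subset\cll.\]
Its smooth locus carries the holomorphic volume form
\begin{equation}\label{volume}
\frac{1}{y}\sum_{i=1}^7(-1)^iz_i\,\ud z_1\wedge\dots\wedge\widehat{\ud z_i}\wedge\dots\wedge\ud z_7.
\end{equation}
If $Y_f$ is smooth, its ramification divisor is ample and isomorphic to a smooth hypersurface of $\pp^6$. By the Lefschetz hyperplane theorem, $Y_f$ is then simply connected with $H^2(Y_f;\zz)=\zz H$. We also have $H^6=2$ and $h^0(Y_f,H)=7$.

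A matrix $g\in\mathrm{GL}(7,\ccc)$ acts on $\cll$ by $(z,y)\mapsto(gz,y)$. For the rest of this section we assume that $g^{13}=1$, that $f\circ g=f$, and that $g$ fixes no singular point of $Y_f$. Let $W\subset\cll$ be a closed oriented $g$-invariant submanifold of real dimension $12$ which coincides with $Y_f$, including the orientation, near the fixed locus of $g$ in $\cll$. For example, $W$ may be $Y_f$ itself when the latter is smooth. We write $\Lef(g)$ for the Lefschetz number of $g$ on $W$. The equivariant signature $\Sign(g)$ is the difference of the traces of $g$ on the positive and the negative parts of $H^6(W;\rr)$.

\begin{lemma}\label{lef}
Let $k=\dim\ker(g-1)$. Then
\[\Lef(g)=7+\frac{1-(-13)^k}{14}.\]
In particular, $\Lef(g)$ determines $k$.
\end{lemma}
\begin{proof}
Let $V_\lambda\subset\ccc^7$ be the eigenspaces of $g$. If $\lambda\neq1$, then $\lambda^7\neq1$ and $\lambda^{14}\neq1$. So $f$ vanishes on $V_\lambda$, and the fixed locus of $W$ over $\pp(V_\lambda)$ is a copy of $\pp(V_\lambda)$. These components have total Euler characteristic $7-k$.

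Over $\pp(V_1)$ the fixed locus is the double cover $y^2=f|_{V_1}$. At a point of $V_1$ the differential $\ud f$ is $g$-invariant, so it annihilates the other eigenspaces. Since $g$ fixes no singular point of $Y_f$, it follows that $f|_{V_1}$ defines a smooth hypersurface of degree $14$ in $\pp^{k-1}$. Such a hypersurface has Euler characteristic $k+((-13)^k-1)/14$, so the double cover has Euler characteristic $k+(1-(-13)^k)/14$. The lemma follows because $\Lef(g)$ is the Euler characteristic of the fixed locus.
\end{proof}

Let $\zeta=e^{2\pi\sqrt{-1}/13}$ and write the eigenvalues of $g$ as $\lambda_i=\zeta^{w_i}$ with $w_1,\dots,w_7\in\ff_{13}$. We denote by $e_1$ and $e_2$ the first two elementary symmetric polynomials. As the 13th cyclotomic polynomial reduces to $(x-1)^{12}$ modulo $13$, there is a ring homomorphism
\[\pi:\zz[\zeta]\to\ff_{13}[\delta]/(\delta^5),\qquad\zeta\mapsto\exp(2\delta).\]
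Notice that $\Sign(g)\in\zz[\zeta]$.

\begin{prop}\label{sign}~
\begin{enumerate}
\item The coefficient of $\delta^2$ in $\pi(\Sign(g))$ is $9\,e_1(w)^2$.
\item If $e_1(w)=0$ and at most three of the $w_i$ are nonzero, then the coefficient of $\delta^4$ in $\pi(\Sign(g))$ is $e_2(w)^2$.
\end{enumerate}
\end{prop}
\begin{proof}
We use the $G$-signature theorem of Atiyah-Singer \cite[Section 6]{AS}. When the action is holomorphic near the fixed locus, it states that $\Sign(g)$ is the sum over the fixed components $F$ of
\[\int_F\prod_j\frac{\xi_j}{\tanh\xi_j}\prod_l\frac{\mu_le^{2\nu_l}+1}{\mu_le^{2\nu_l}-1}.\]
Here the $\xi_j$ are the Chern roots of $TF$, the $\nu_l$ are those of the normal bundle, and the $\mu_l$ are the corresponding eigenvalues of $g$.

Near the fixed locus we have, in equivariant $K$-theory,
\[TW=\ccc^7\otimes\clo(1)-\clo+\clo(7)-\clo(14).\]
Over $\pp(V_\lambda)$ the element $g$ acts on $\clo(1)$ by $\lambda^{-1}$. Put $v=\lambda^{-1}e^{2H}$ and
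\[\psi=\frac{v^7+1}{v^7-1}\cdot\frac{v^{14}-1}{v^{14}+1}=1+\frac{2v^7}{v^{14}+1}.\]
The fixed locus over $\pp(V_\lambda)$ then contributes
\[\int_{\pp(V_\lambda)}H^{\dim V_\lambda}\,\psi\prod_{i=1}^7\frac{\lambda_iv+1}{\lambda_iv-1}.\]
This is also valid for $\lambda=1$, where the extra factor $7H/14H$ cancels the degree of the double cover. Therefore $\Sign(g)=S(\lambda_1,\dots,\lambda_7)$, where $S$ is the sum of the residues of
\[\psi\prod_{i=1}^7\frac{\lambda_iv+1}{\lambda_iv-1}\cdot\frac{\ud v}{2v}\]
at the points of the set $\{\lambda_1^{-1},\dots,\lambda_7^{-1}\}$. This definition of $S$ makes sense for all $\lambda_i\in\ccc^*$ with $\lambda_i^{14}\neq-1$. The other poles are at $0$, at $\infty$ and at the roots of $v^{14}=-1$, so the residue theorem gives
\[S=1+\frac{1}{14}\sum_{v^{14}=-1}v^7\prod_{i=1}^7\frac{\lambda_iv+1}{\lambda_iv-1}.\]
Hence $S$ is a polynomial with integer coefficients divided by $14\prod_i(1+\lambda_i^{14})$, and the value of this denominator at $\lambda_i=1$ is prime to $13$. Set $\lambda_i=e^{2\theta_i}$ and let $S_j(\theta)$ be the part of degree $j$ in the Taylor series of $S$. We conclude that for $j\leq4$ the symmetric polynomial $S_j$ is $13$-integral, and that the coefficient of $\delta^j$ in $\pi(\Sign(g))$ is $S_j(w)$.

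To compute $S_2$ and $S_4$, we take the $\theta_i$ small and substitute $v=e^{2h}$, $\tau=\tanh h$ and $s_i=\tanh\theta_i$ in the definition of $S$. This gives
\begin{equation}\label{contour}
S=\frac{1}{2\pi\sqrt{-1}}\oint\psi\prod_{i=1}^7\frac{1+\tau s_i}{\tau+s_i}\cdot\frac{\ud\tau}{1-\tau^2},
\end{equation}
where the contour is a fixed small circle about $0$, and
\[\psi=1+\sech(14h)=1+\frac{2(1-\tau^2)^7}{(1+\tau)^{14}+(1-\tau)^{14}}=\sum_j\psi_j\tau^j\in\zz[[\tau^2]].\]
Modulo $13$ and $\tau^{14}$ we have $\psi\equiv1+(1-\tau^2)^7$. Thus
\[\psi_6\equiv-35,\qquad\psi_8\equiv35,\qquad\psi_{10}\equiv-21\pmod{13}.\]
Now insert the expansion
\[\frac{1+\tau s}{\tau+s}=\frac1\tau-\frac{1-\tau^2}{\tau^2}s+\frac{1-\tau^2}{\tau^3}s^2+O(s^3)\]
in (\ref{contour}). Since $s_i=\theta_i+O(\theta_i^3)$, we get
\[S_2=(\psi_8-\psi_6)\,e_2(\theta)+\psi_8\sum_i\theta_i^2\equiv35\,e_1(\theta)^2\equiv 9\,e_1(\theta)^2,\]
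which proves the first statement.

A homogeneous symmetric quartic in three variables is a multiple of $e_2^2$ modulo $e_1$. So for the second statement it suffices to evaluate $S_4$ at $(\theta,-\theta,0,\dots,0)$. With $s=\tanh\theta$ we have
\[\frac{1+\tau s}{\tau+s}\cdot\frac{1-\tau s}{\tau-s}=\frac{1}{\tau^2}+(1-\tau^4)\sum_{j\geq1}\frac{s^{2j}}{\tau^{2j+2}},\]
and (\ref{contour}) becomes
\[S=S_0+(\psi_6+\psi_8)s^2+(\psi_8+\psi_{10})s^4+O(s^6).\]
Here $\psi_6+\psi_8\equiv0$ and $\psi_8+\psi_{10}\equiv1$. Hence $S_4\equiv\theta^4=e_2^2$ at this point, as required.
\end{proof}

\section{The examples}

In this section, we apply Theorem \ref{smoothing} to a double cover whose singularities are forced by its symmetries.\\

Let us rename the coordinates of $\ccc^7$ as $(x_0,x_1,x_2,x_3,u_1,u_2,u_3)$ and consider
\[f=\sum_{j=1}^3u_j\left(u_j^{13}+x_j^{13}-x_0^{13}\right).\]
Let $G=\ff_{13}^2$, with coordinate functions $\alpha$ and $\beta$, and put $\gamma=-2\alpha-\beta$. We let $G$ fix the $u_j$ and act on the other coordinates by
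\begin{equation}\label{action}
(x_0,x_1,x_2,x_3)\mapsto(\zeta^\alpha x_0,\zeta^\alpha x_1,\zeta^\beta x_2,\zeta^\gamma x_3).
\end{equation}
This action preserves $f$ and has determinant $1$, so it preserves the form (\ref{volume}).

\begin{lemma}\label{nodes}~
\begin{enumerate}
\item The singular points of $Y_f$ are nodes, and $G$ permutes them freely.
\item Every $G$-invariant homogeneous polynomial of degree $14$ has a singular zero in $\pp^6$.
\end{enumerate}
\end{lemma}
\begin{proof}
At a singular point of $Y_f$ we have $y=0$ and
\[u_jx_j^{12}=0,\qquad(u_1+u_2+u_3)x_0^{12}=0,\qquad14u_j^{13}+x_j^{13}=x_0^{13}.\]
Every nonzero $u_j$ therefore satisfies $14u_j^{13}=x_0^{13}$. If there were one, then $x_0\neq0$ and $u_1+u_2+u_3=0$. A sum of one, two or three 13th roots of unity would then vanish, which is impossible. So the singular points are the $13^3$ points with $y=u_j=0$ and $x_j^{13}=x_0^{13}$. Near such a point, in the chart $x_0=1$, the functions $y$, $u_j$ and $v_j=u_j^{13}+x_j^{13}-1$ are coordinates in which $Y_f$ is the node $y^2=\sum u_jv_j$. An element of $G$ fixing it has $\alpha=\beta=\gamma$. Then $4\alpha=0$, and the element is trivial.

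Next suppose that a monomial $x_0^{d_0}x_1^{d_1}x_2^{d_2}x_3^{d_3}$ of degree $14$ is invariant. Modulo $13$ we have $d_2\equiv d_3$ and $d_0+d_1\equiv2d_3$. Hence $4d_3\equiv14$, so $d_2\equiv d_3\equiv10$. This forces $d_2+d_3\geq20$, a contradiction. Consequently every invariant polynomial of degree $14$ has the form $u_1q_1+u_2q_2+u_3q_3$. It is singular at the common zeros of the $u_j$ and the $q_j$, and six homogeneous polynomials of positive degree have a common zero in $\pp^6$.
\end{proof}

Choose a $G$-invariant K\"ahler form on the quasi-projective manifold $\cll$. Then $X_0=Y_f$ is a nodal Calabi-Yau 6-fold to which Theorem \ref{smoothing} applies. We take the balls $B$ to be disjoint coordinate balls in $\cll$. At one node in each orbit we use coordinates that are linear in $(y,u_j,v_j)$, such that $y^2-f$ is a positive multiple of $Q$. Let $X=X_t$ for small $t>0$. As a smooth $G$-manifold, $X$ does not depend on $t$.

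\begin{lemma}\label{topology}
The submanifold $X\subset\cll$ is isotopic to a smooth double cover $Y_{f'}$. Moreover, Lemma \ref{lef} and Proposition \ref{sign} apply to $W=X$ for every nontrivial $g\in G$.
\end{lemma}
\begin{proof}
By construction $X=\{y^2-f=t\sigma\}$, where $\sigma$ is a smooth section of $\clo(14)$ over $\cll$ with compact support in the balls. Near each node $\sigma=cx_0^{14}$, where $c$ is a positive number times a 13th root of unity. For $s\in[0,1]$ put $\sigma_s=(1-s)\sigma+sx_0^{14}$. Since $c$ is not a negative real number, near each node the equation $y^2-f=t\sigma_s$ sets $Q$ equal to a nonzero constant. Elsewhere it is a small perturbation of the transverse equation $y^2=f$. For small $t$, these equations therefore define an isotopy from $X$ to $Y_{f'}$ with $f'=f+tx_0^{14}$.

A nontrivial $g\in G$ permutes the balls freely. Its fixed locus thus avoids the support of $\sigma$, outside of which $X=Y_f$.
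\end{proof}

We shall need two results of Fujita \cite[Chapter I, Sections 3 and 4]{Fuj}. Let $A$ be an ample line bundle on a complex projective manifold $Y$ of dimension $m$. Its $\Delta$-genus and sectional genus are
\[\Delta=m+A^m-h^0(Y,A),\qquad g_A=1+\tfrac12(K_Y+(m-1)A)\cdot A^{m-1}.\]
First, the base locus of $|A|$ has dimension less than $\Delta$. Second, if the base locus is finite, $g_A\geq\Delta$ and $A^m\geq2\Delta$, then the base locus is empty.

\begin{thm}\label{rigid}
Let $Y$ be a compact K\"ahler manifold with vanishing real first Chern class, and let $\Gamma$ be a finite group of holomorphic automorphisms of $Y$. Then there is no isomorphism of graded rings $H^*(Y;\zz)\cong H^*(X;\zz)$ which preserves the rational Pontryagin classes and identifies the images of $\Gamma$ and $G$ in the automorphism groups of these rings.
\end{thm}
\begin{proof}
Suppose that such an isomorphism is given. We first show that $Y$ is a double cover of $\pp^6$. It has complex dimension $6$, with $b_1(Y)=0$ and $H^2(Y;\zz)\cong\zz$. So $Y$ is projective, $K_Y$ is trivial, and the Picard group is generated by an ample class $A$, which corresponds to $\pm H$. As $A^6>0$, the isomorphism preserves orientations and $A^6=2$. By Kodaira vanishing and the Riemann-Roch theorem,
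\[h^0(Y,A)=\int_Ye^A\,\hat{\mathrm A}(TY).\]
The right hand side involves only $A^2$ and the Pontryagin classes. By Lemma \ref{topology} it equals $h^0(Y_{f'},H)=7$. Hence $\Delta=1$ and $g_A=6$, and $|A|$ has no base points by Fujita's results. It defines a finite morphism of degree two onto $\pp^6$. Since $Y$ is smooth and $K_Y$ is trivial, we get $Y=Y_p$ for a polynomial $p$ of degree $14$ defining a smooth hypersurface.

Next we linearize the action. The image of $G$ is a $13$-group, so we may replace $\Gamma$ by a Sylow $13$-subgroup. It acts on $\pp^6$, and faithfully so, because the only nontrivial automorphism of $Y$ over $\pp^6$ is the covering involution. The matrices which preserve $p$ and induce elements of $\Gamma$ form a central extension of $\Gamma$ by a cyclic group of order $14$. A Sylow $13$-subgroup of this extension lifts $\Gamma$ to $\mathrm{GL}(7,\ccc)$. The resulting action $(z,y)\mapsto(gz,y)$ on $Y$ differs from the given one by a homomorphism $\Gamma\to\{\pm1\}$, so the two actions agree.

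By Lemma \ref{lef}, an element of order $13$ in $\Gamma$ or in $G$ has Lefschetz number different from the Euler characteristic. Thus both groups act faithfully on cohomology, and we may identify $\Gamma$ with $G$. We now have a second representation of $G$ on $\ccc^7$, preserving $p$. Each $g\in G$ has the same Lefschetz number and the same equivariant signature on $X$ and on $Y$.

Let us determine the seven weights of the second representation, viewed as linear forms on $G=\ff_{13}^2$. The weights of (\ref{action}) are $\alpha,\alpha,\beta,\gamma,0,0,0$. By Lemma \ref{lef}, on each of the $14$ lines in $G$ the two representations have the same number of vanishing weights. A nonzero weight vanishes on exactly one line, so there is a line on which no nonzero weight of either representation vanishes. It follows that exactly three of the new weights are zero. Looking at the three distinct lines $\ker\alpha$, $\ker\beta$ and $\ker\gamma$, we see that the others are
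\[a_0\alpha,\quad a_1\alpha,\quad b\beta,\quad c\gamma\]
for some $a_0,a_1,b,c\in\ff_{13}^*$.

The weights of (\ref{action}) sum to zero. By the first part of Proposition \ref{sign}, so do the new ones. Hence $c=b$ and $a_0+a_1=2b$, and we can write $a_0=b(1+r)$ and $a_1=b(1-r)$ with $r\in\ff_{13}$. Now we apply the second part of Proposition \ref{sign} to two elements of $G$.
\begin{enumerate}
\item For $(\alpha,\beta)=(0,1)$, the nonzero weights are $(1,-1)$ for $X$ and $(b,-b)$ for $Y$. This gives $b^4=1$.
\item For $(\alpha,\beta)=(1,0)$, they are $(1,1,-2)$ and $b(1+r,1-r,-2)$. This gives $b^4(3+r^2)^2=9$.
\end{enumerate}
Therefore $r^2(r^2+6)=0$. The nonzero squares modulo $13$ are $1,3,4,9,10,12$, and $-6\equiv7$ is not among them. So $r=0$.

We have shown that, in a suitable basis, the second representation is (\ref{action}) composed with the automorphism $g\mapsto bg$ of $G$. In that basis $p$ is invariant under (\ref{action}). By Lemma \ref{nodes} the hypersurface $\{p=0\}$ is singular, which is a contradiction.
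\end{proof}

Taking $Y=X$ and $\Gamma=G$, and using Theorem \ref{smoothing}, we obtain the following statement.

\begin{cor}\label{flow}
For every $\varepsilon>0$, the action of $G$ on the simply connected $12$-manifold $X$ preserves an $\varepsilon$-pinched soft Calabi-Yau structure. It preserves no Calabi-Yau structure. Consequently, although $X$ admits Calabi-Yau structures, no map from $\varepsilon$-pinched soft Calabi-Yau structures on $X$ to Calabi-Yau structures on $X$ commutes with all diffeomorphisms.
\end{cor}

We can now prove our main result.

\begin{thm}\label{main}
For every $n\geq7$ there is a closed connected manifold $M$ of real dimension $2n$ with the following properties.
\begin{enumerate}
\item For every $\varepsilon>0$, $M$ carries an $\varepsilon$-pinched soft Calabi-Yau structure $(\omega_M,\Omega_M)$.
\item $M$ is not homeomorphic to any compact K\"ahler manifold with vanishing real first Chern class.
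\end{enumerate}
In particular, $\omega_M$ cannot be joined to a K\"ahler form by a path of symplectic forms.
\end{thm}
\begin{proof}
Let $k=n-6$. Choose a lattice $\Lambda\subset\ccc^k$ and a surjective homomorphism $\Lambda\to G$, which exists since $\Lambda$ has rank at least two. Let $\Lambda$ act on $\ccc^k$ by translations and on $X$ through $G$, and define
\[M=(X\times\ccc^k)/\Lambda.\]
We may assume $\varepsilon\leq2^{-n/2}$. Let $(\omega,\Omega)$ and $J$ be the invariant structures on $X$ given by Theorem \ref{smoothing}, and let $(\omega_{\ccc^k},\Omega_{\ccc^k})$ be the flat Calabi-Yau structure. The forms
\[\omega_M=\omega+\omega_{\ccc^k},\qquad\Omega_M=\Omega\wedge\Omega_{\ccc^k}\]
and the product almost complex structure descend to $M$. The form $\Omega_M$ is closed, primitive and $\varepsilon$-pinched. Lemma \ref{pinch} gives the first property, as well as $c_1(M,\omega_M)=0$.

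Suppose that $M$ is homeomorphic to a compact K\"ahler manifold $M'$ with vanishing real first Chern class. By Yau's theorem \cite{Yau}, $M'$ has a Ricci-flat K\"ahler metric. By the decomposition theorem \cite[Th\'eor\`eme 1]{Bea}, its universal cover is holomorphically isometric to $Y\times\ccc^l$, where $Y$ is compact, simply connected and Ricci-flat. Deck transformations respect this splitting, and the isometry group of $Y$ is finite by Bochner's theorem. Hence $\pi_1(M')\cong\Lambda$ acts on $Y$ through a finite group $\Gamma$ of holomorphic automorphisms.

The homeomorphism lifts to a $\Lambda$-equivariant homeomorphism $X\times\ccc^k\to Y\times\ccc^l$. It induces a ring isomorphism $H^*(Y;\zz)\cong H^*(X;\zz)$ which identifies the images of $\Gamma$ and $G$. This isomorphism preserves the rational Pontryagin classes, since they are invariant under homeomorphisms by Novikov's theorem \cite{Nov}. This contradicts Theorem \ref{rigid}, and the second property follows. The last assertion holds because the first Chern class is constant along a path of symplectic forms.
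\end{proof}

\begin{rmk}
The manifold $M$ is finitely covered by $X\times T^{2n-12}$, which does admit Calabi-Yau structures. We do not know whether every closed soft Calabi-Yau manifold has such a cover. Our argument also says nothing about K\"ahler structures on $M$ with nonzero real first Chern class.
\end{rmk}

\begin{thebibliography}{HKKP26}

\bibitem[AB68]{AB} M. F. Atiyah and R. Bott. A Lefschetz fixed point formula for elliptic complexes: II. Applications. \emph{Ann. of Math.}, 88:451--491, 1968.

\bibitem[AS68]{AS} M. F. Atiyah and I. M. Singer. The index of elliptic operators: III. \emph{Ann. of Math.}, 87:546--604, 1968.

\bibitem[Bea83]{Bea} A. Beauville. Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle. \emph{J. Differential Geom.}, 18:755--782, 1983.

\bibitem[Don06]{Don} S. K. Donaldson. Two-forms on four-manifolds and elliptic equations. In \emph{Inspired by S. S. Chern}, pages 153--172. World Scientific, 2006.

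\bibitem[FL22]{FL} R. Friedman and R. Laza. Deformations of singular Fano and Calabi-Yau varieties. arXiv:2203.04823.

\bibitem[FP10]{FP} J. Fine and D. Panov. Hyperbolic geometry and non-K\"ahler manifolds with trivial canonical bundle. \emph{Geom. Topol.}, 14:1723--1763, 2010.

\bibitem[Fri86]{Fri} R. Friedman. Simultaneous resolution of threefold double points. \emph{Math. Ann.}, 274:671--689, 1986.

\bibitem[Fuj90]{Fuj} T. Fujita. \emph{Classification Theories of Polarized Varieties}. London Math. Soc. Lecture Note Series 155. Cambridge University Press, 1990.

\bibitem[Hai18]{Hai} F. Haiden. An extension of the Siegel space of complex abelian varieties and conjectures on stability structures. arXiv:1808.06364.

\bibitem[HKKP26]{HKKP} F. Haiden, L. Katzarkov, M. Kontsevich, and P. Pandit. Towards categorical K\"ahler geometry. arXiv:2609.00978.

\bibitem[Nov65]{Nov} S. P. Novikov. Topological invariance of rational Pontryagin classes. \emph{Dokl. Akad. Nauk SSSR}, 163:298--300, 1965.

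\bibitem[Ope26]{OAI} OpenAI. Deforming hypersymplectic four-manifolds to hyperk\"ahler triples. Preprint, github.com/openai/math, September 2026.

\bibitem[RT09]{RT} S. Rollenske and R. P. Thomas. Smoothing nodal Calabi-Yau $n$-folds. \emph{J. Topol.}, 2:405--421, 2009.

\bibitem[Rum94]{Rum} M. Rumin. Formes diff\'erentielles sur les vari\'et\'es de contact. \emph{J. Differential Geom.}, 39:281--330, 1994.

\bibitem[STY02]{STY} I. Smith, R. P. Thomas, and S.-T. Yau. Symplectic conifold transitions. \emph{J. Differential Geom.}, 62:209--242, 2002.

\bibitem[Thu76]{Thu} W. P. Thurston. Some simple examples of symplectic manifolds. \emph{Proc. Amer. Math. Soc.}, 55:467--468, 1976.

\bibitem[TY12]{TY} L.-S. Tseng and S.-T. Yau. Cohomology and Hodge theory on symplectic manifolds: II. \emph{J. Differential Geom.}, 91:417--443, 2012.

\bibitem[Yau78]{Yau} S.-T. Yau. On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I. \emph{Comm. Pure Appl. Math.}, 31:339--411, 1978.

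\end{thebibliography}

\end{document}
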